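\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Optimal arithmetic Weyl multipliers]{On optimal arithmetic Weyl multipliers for series of dilated functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{dilated functions, almost everywhere convergence, Weyl multipliers, GCD sums, divisor functions}

\begin{abstract}
Let $f$ be periodic, with mean zero and Fourier coefficients $O(|j|^{-s})$, $1/2<s\le1$. Berkes and Weber showed that $\sum c_nf(k_nx)$ converges almost everywhere if $\sum c_n^2\s_{1-2s}(k_n)(\log n)^2<\infty$. We replace $(\log n)^2$ by $\log\log n$ and prove that this is optimal. We also determine which multiplicative weights of divisor type guarantee convergence on their own, and find the same answer for norm and almost everywhere convergence. For general weights the two problems differ: a series of this kind can converge unconditionally in $L^2$ and diverge almost everywhere.
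\end{abstract}

\maketitle

\section{\bf Introduction and preliminary results}

Write $\T=\mathbb R/\mathbb Z$, $e(x)=\exp(2\pi ix)$ and $f_k(x)=f(kx)$. Let $C_s$ be the class of $f\in L^2(\T)$ with $\hat f(0)=0$ and $\hat f(j)=O(|j|^{-s})$. We are concerned with the convergence of
\begin{equation}\label{series}
\sum_{k=1}^\infty c_kf(kx),\qquad f\in C_s .
\end{equation}
When $s>1$, Carleson's theorem \cite{C} settles the matter, since ${\bf c}\in\ell^2$ suffices. We therefore assume $1/2<s\le1$ throughout. In this range a weight is needed, and its size depends on the divisors of $k$. Put $\s_\theta(k)=\sum_{d|k}d^\theta$. Improving on Br\'emont \cite{Br}, Berkes and Weber \cite[Theorem 2.8]{BW} gave the condition
\begin{equation}\label{bw}
\sum_n c_n^2\,\s_{1-2s}(k_n)(\log n)^2<\infty
\end{equation}
for the almost everywhere convergence of $\sum c_nf(k_nx)$, where $k_1<k_2<\cdots$.

Later work has followed two lines. The first concerns monotone weights. For $s=1$, Aistleitner, Berkes and Seip \cite{ABS} obtained the weight $(\log\log k)^\theta$ with $\theta>4$, and Lewko and Radziwi\l\l\ \cite{LR} lowered this to $\theta>2$. For $s<1$, Aistleitner, Berkes, Seip and Weber \cite{ABSW} obtained the weight $\exp(C(\log k)^{1-s}/\log\log k)$ for \eqref{series}. Such weights are dictated by a thin set of highly composite integers.

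The second line concerns arithmetic weights. By \cite[Theorem 3]{ABSW} and \cite{W}, the weight $\s_{1-2s+\e}(k)$ ensures norm convergence. For $s<1$ the weight $\s_{-s}(k)^\beta$, $\beta<1$, does not, and the optimal arithmetic weight is left as an open problem in \cite{ABSW}, even for norm convergence. Weber \cite{W} also found mixed conditions for almost everywhere convergence. One of them, for functions of bounded variation, uses the weight $(\log\log k)^{2+b}\s_{-1+(\log\log k)^{-b/3}}(k)$, $b>0$. Our aim is to find the sharp form of \eqref{bw} and to answer the question of \cite{ABSW} for multiplicative weights of divisor type.

\medskip
Below, $p$ denotes a prime, $\Omega(n)$ is the number of prime factors of $n$ counted with multiplicity, and $\|\cdot\|$ is the $L^2$ norm. We read $\log\log x$ as $1$ when $x<e^e$. Implied constants may depend on $s$. Put
$$
\phi(x)=\sum_{j=1}^\infty\frac{\sin2\pi jx}{j^s},\qquad K(k,l)=\frac{(k,l)^{2s}}{k^sl^s},\qquad G({\bf c})=\sum_{k,l}|c_kc_l|K(k,l).
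$$
Each solution of $jk=j'l$ can be written uniquely as
\begin{equation}\label{param}
j=tv,\quad j'=tu,\quad k=du,\quad l=dv,\qquad (u,v)=1.
\end{equation}
This gives the classical identity
\begin{equation}\label{gram}
2\langle\phi_k,\phi_l\rangle=\sum_{j,j':\,jk=j'l}(jj')^{-s}=\zeta(2s)K(k,l).
\end{equation}
We shall bound such quadratic forms by the following variant of the weighted estimates in \cite{BW,W}.

\begin{lemma}\label{schur}
Let $a,\mu,h\ge0$ be completely multiplicative, with $a^2=\mu h$. Let $g_k\ge0$, and let $\Theta(t,u,v)\ge0$ be symmetric in $u,v$. Then, in the notation \eqref{param},
$$
\sum_{jk=j'l}a(j)a(j')g_kg_l\Theta(t,u,v)\le\sum_ta(t)^2\sum_kg_k^2\sum_{u|k}h(u)\sum_v\mu(v)\Theta(t,u,v).
$$
\end{lemma}

\begin{proof}
Use $2a(u)a(v)g_{du}g_{dv}\le g_{du}^2h(u)\mu(v)+g_{dv}^2h(v)\mu(u)$ and the symmetry of $\Theta$. Then drop the condition $(u,v)=1$.
\end{proof}

Take $a(j)=j^{-s}$, $\mu(j)=1/j$, $h(j)=j^{1-2s}$ and $\Theta=\one_{1/2<u/v<2}$. This recovers the inequality on which \eqref{bw} rests:
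\begin{equation}\label{dyadic}
G({\bf g})\ll\sum_kg_k^2\s_{1-2s}(k)\qquad\text{if ${\bf g}$ is supported in some $[X,2X)$.}
\end{equation}
On longer ranges a further factor appears, as an example in the style of G\'al \cite{Ga} shows.

\begin{lemma}\label{example}
Let $y\ge2$ be an integer and $D=\prod_{p\le y}p^y$. Put $g_k=k^{s-1}$ if $k|D$, and $g_k=0$ otherwise. Then
$$
\sum_{1/y\le k/l\le y}g_kg_lK(k,l)\gg\log y\sum_kg_k^2\s_{1-2s}(k).
$$
\end{lemma}

\begin{proof}
Let $D'=\prod_{p\le y}p^{y-1}$ and $Z=\sum_{d|D}d^{2s-2}$. Since $p^{\nu(2s-2)}$ is non-increasing in $\nu$, we have $\sum_{d|D'}d^{2s-2}\ge(y/(y+1))^yZ\ge Z/e$. Expand $K$ by \eqref{gram}, and keep only the quadruples $(j,k,j',l)=(v,du,u,dv)$ with $d|D'$ and $u,v\le y$ squarefree. Each contributes $d^{2s-2}/(uv)$, so the left side is $\gg Z\log^2y$. On the other hand,
$$
\sum_kg_k^2\s_{1-2s}(k)=\sum_{du|D}\frac{d^{2s-2}}u\le Z\prod_{p\le y}\Big(1-\frac1p\Big)^{-1}\ll Z\log y.
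$$
\end{proof}

\section{\bf Main Results}

\begin{definition}
A positive sequence $W$ is a \emph{Weyl multiplier} for $C_s$ if \eqref{series} converges a.e.\ whenever $f\in C_s$ and $\sum|c_k|^2W(k)<\infty$. We say that $W$ \emph{admits divergence} if there are reals $c_k$ with $\sum c_k^2W(k)<\infty$ such that $\sum c_k\phi_k$ diverges both a.e.\ and in $L^2$.
\end{definition}

Our first theorem is the sharp form of \eqref{bw}.

\begin{theorem}\label{T1}
{\rm a)} Let $f\in C_s$, and let $1\le k_1<k_2<\cdots$ be integers. Then
\begin{equation}\label{max1}
\Big\|\sup_N\Big|\sum_{n\le N}c_nf_{k_n}\Big|\Big\|^2\le C(f,s)\sum_n|c_n|^2\s_{1-2s}(k_n)\log\log n .
\end{equation}
In particular, $\sum c_nf_{k_n}$ converges a.e.\ and in $L^2$ when the right side is finite.

{\rm b)} If $\lambda>0$ is non-decreasing and $\liminf_{k\to\infty}\lambda(k)/\log\log k=0$, then $\s_{1-2s}(k)\lambda(k)$ admits divergence.
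\end{theorem}

The monotone factor can be removed altogether if the arithmetic factor is slightly enlarged. The next theorem says exactly by how much.

\begin{theorem}\label{T2}
Let $w$ be multiplicative, with $w(p^\nu)\ge w(p)\ge1$ for all $p$ and all $\nu\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $w$ is a Weyl multiplier for $C_s$.
\item[(ii)] The series \eqref{series} converges in $L^2$ whenever $f\in C_s$ and $\sum|c_k|^2w(k)<\infty$.
\item[(iii)] $\displaystyle\sum_p\min\Big(\frac1{p^s},\frac1{p^{2s}(w(p)-1)}\Big)<\infty$, where $1/0=\infty$.
\end{enumerate}
If {\rm(iii)} holds, then $\|\sup_N|\sum_{k\le N}c_kf_k|\|^2\le C(f,s,w)\sum|c_k|^2w(k)$. If it fails, then $w$ admits divergence.
\end{theorem}

\begin{remark}
Thus $\s_\theta$ is a Weyl multiplier if and only if $\theta>1-2s$. So the norm convergence theorem of \cite{ABSW,W} also holds almost everywhere, and its $\e$ cannot be dropped. Indeed, no power of $\s_{1-2s}$ is a Weyl multiplier. On a finer scale,
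$$
\prod_{p|k}\big(1+p^{1-2s}(\log\log p)^\theta\big)
$$
is a Weyl multiplier if and only if $\theta>1$.
\end{remark}

By \eqref{gram}, the condition $G({\bf c})<\infty$ makes \eqref{series} unconditionally convergent in $L^2$ for every $f\in C_s$. The two theorems above suggest that it might also imply convergence almost everywhere, which would be the exact analogue of Carleson's theorem. This is false.

\begin{theorem}\label{T3}
There is a real sequence ${\bf c}$ with $G({\bf c})<\infty$ such that $\sum c_k\phi_k$ diverges a.e.
\end{theorem}

\begin{remark}
Consequently, (ii) does not imply (i) for arbitrary weights. To see this, take ${\bf c}$ from Theorem \ref{T3} and put $\theta_k=|c_k|+2^{-k}$ and $W(k)=\sum_lK(k,l)\theta_l/\theta_k$. Schur's test gives $G({\bf g})\le\sum|g_k|^2W(k)$ for all ${\bf g}$, while $\sum c_k^2W(k)\le G(\theta)<\infty$.
\end{remark}

Section \ref{aux} contains the main tool, a weighted maximal inequality with no logarithmic loss (Proposition \ref{main}), together with a divergence criterion. The three theorems are proved in the sections that follow it.

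\section{\bf Auxiliary Results}\label{aux}

We use two results on Fourier series. The first is the Carleson--Hunt inequality \cite{C,H},
$$
\Big\|\sup_N\Big|\sum_{1\le k\le N}c_ke(kx)\Big|\Big\|\ll\Big(\sum_k|c_k|^2\Big)^{1/2}.
$$
The second is due to Oberlin, Seeger, Tao, Thiele and Wright \cite[Theorem 1.1]{OSTTW}. For each $r>2$ the same bound holds, with a constant depending on $r$, for the $L^2$ norm of the $r$-variation
$$
\sup_{N_0<N_1<\cdots}\Big(\sum_\nu\Big|\sum_{N_{\nu-1}<k\le N_\nu}c_ke(kx)\Big|^r\Big)^{1/r}.
$$
We also need the Rademacher--Menshov inequality in the following form. Suppose that $\sum_U\|\sum_{\nu\in U}Y_\nu\|^2\le V^2$ for every family of disjoint intervals $U\subset[1,A]$. Splitting $[1,n]$ into dyadic intervals of distinct lengths gives
\begin{equation}\label{RM}
\big\|\max_{n\le A}|Y_1+\dots+Y_n|\big\|\le(1+\log_2A)V.
\end{equation}

An \emph{array} is a finitely supported family $b=(b_{j,k})_{j,k\ge1}$ of complex numbers. For real $N$ put
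$$
S_Nb(x)=\sum_{k\le N}\sum_jb_{j,k}e(jkx),\qquad Sb=S_\infty b,\qquad S^*b=\sup_N|S_Nb|,
$$
$$
|b|_2^2=\sum_{j,k}|b_{j,k}|^2,\qquad \E(b)=\sum_m\Big(\sum_{jk=m}|b_{j,k}|\Big)^2 .
$$
Clearly $\|Sb\|^2\le\E(b)$. If $b^1,\dots,b^A$ are the restrictions of $b$ to consecutive ranges of $k$ covering its support, then $\sum_\nu\E(b^\nu)\le\E(b)$ and
\begin{equation}\label{glue}
S^*b\le\max_n\Big|\sum_{\nu\le n}Sb^\nu\Big|+\Big(\sum_\nu(S^*b^\nu)^2\Big)^{1/2}.
\end{equation}

The next lemma will only be applied to error terms. The translation and jump counting in its proof are adapted from Bourgain's multi-frequency lemma \cite{Bo2}.

\begin{lemma}\label{crude}
Let $J\ge2$ and $\e>0$. If $b_{j,k}=0$ for $j>J$, then
$$
\|S^*b\|\ll_\e(\log J)\,\E(b)^{1/2}+J^\e|b|_2 .
$$
\end{lemma}

\begin{proof}
Suppose first that $b$ is supported in $k_0\le k\le k_0(1+J^{-2})$. We claim that $\|S^*b\|\ll_\e J^\e|b|_2$. Put $F_j(N,x)=\sum_{k\le N}b_{j,k}e(jkx)$. For $0\le y\le1$,
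$$
S_Nb(x+y/k_0)=\sum_je(jy)F_j(N,x)+S_Nb^y(x),
$$
where $b^y_{j,k}=b_{j,k}(e(jky/k_0)-e(jy))$. Since $|b^y_{j,k}|\le2\pi|b_{j,k}|/J$, the Carleson--Hunt inequality, applied for each $j$, gives $\|S^*b^y\|\ll|b|_2$.

Let $r=2+2\e$, and let $V(x)^2$ be the sum over $j$ of the squared $r$-variations of $F_j(\cdot,x)$. Then $\|V\|\ll_\e|b|_2$. Fix $x$. By Minkowski's inequality, the $\ell^2$-valued function ${\bf F}(N)=(F_j(N,x))_j$ has $r$-variation at most $V=V(x)$. Put $N_0=0$, and let $N_\nu$ be the least integer $N>N_{\nu-1}$ with $|{\bf F}(N)-{\bf F}(N_{\nu-1})|>VJ^{-1/2}$. The process stops after $A\le J^{r/2}$ steps, and by the Cauchy--Schwarz inequality
$$
\sup_N\Big|\sum_je(jy)F_j(N,x)\Big|\le V+\max_{\nu\le A}\Big|\sum_je(jy)F_j(N_\nu,x)\Big| .
$$
By Parseval's identity in $y$ and H\"older's inequality, \eqref{RM} applies to the last maximum with $A^{1/2-1/r}V\le J^{\e/2}V$ in place of $V$. So its norm in $L^2(dy)$ is $\ll_\e J^\e V$. Integrating in $x$ proves the claim.

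Next suppose that $b$ is supported in $J^n\le k<J^{n+1}$. Cut this range into $O(J^2\log J)$ ranges of the kind just treated. The lemma then follows from \eqref{glue}, \eqref{RM} and the claim.

In general, let $b^n$ be the restriction of $b$ to $J^n\le k<J^{n+1}$, and use \eqref{glue} again. The spectrum of $Sb^n$ lies in $[J^n,J^{n+2})$. Treating even and odd $n$ separately, the Carleson--Hunt inequality bounds the norm of the first term in \eqref{glue} by $O(\E(b)^{1/2})$. The second term is covered by the preceding case.
\end{proof}

\begin{proposition}\label{main}
Let $0<\gamma\le1$ and $M\ge1$. Let $a,\mu,h$ be as in Lemma \ref{schur}, and assume that
$$
a(p),\,\mu(p)\le p^{-(1+\gamma)/2},\qquad\sum_{p\le x}\mu(p)\le M\log\log x\quad(x\ge2).
$$
If $|b_{j,k}|\le a(j)g_k$, then
$$
\|S^*b\|^2\ll_{\gamma,M}\exp\Big(\sum_p\mu(p)\Big)\sum_kg_k^2\sum_{u|k}h(u).
$$
\end{proposition}

The idea is to move the prime factors of $j$ into $k$, one group of primes at a time. Moving a factor $q$ changes the order of summation. The change is slight if $q$ is known approximately, and the sum over the possible approximate values of $q$ costs essentially no more than Lemma \ref{schur} does.

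\begin{proof}
In this proof all constants, including the exponents denoted by $C$, may depend on $\gamma$ and $M$. For a set $I$ of primes we write $\mu(I)=\sum_{p\in I}\mu(p)$.

\smallskip\noindent
{\it Step 1: grouping the primes.} Fix a large integer $i_0\ge8/\gamma$, and let $Q_0$ be the set of primes below $e^{i_0}$. For an integer $i\ge i_0$ put $\eta=e^{-\gamma i/4}$. Give an interval $\Delta$ the mass $\mu\{p:\log p\in\Delta\}$. A subinterval of $[i,i+1)$ of length $2^{-2i-4}$ contains at most one point $\log p$, so its mass is at most $\eta$. Hence the maximal dyadic subintervals $\Delta$ of $[i,i+1)$ of mass at most $\eta$ form a partition, and they have $O(i)$ different lengths.

We call the nonempty sets $\{p:\log p\in\Delta\}$ \emph{windows}. A \emph{group} is the union of the windows with a given $i$ and a given length $\ell=|\Delta|$. If $\ell<1$, the dyadic parent of $\Delta$ has mass greater than $\eta$. So a group $Q$ consists of $O(\eta^{-1}\log i)$ windows. Moreover,
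\begin{equation}\label{spread}
\mu\{p\in Q:|\log p-x|\le L\}\ll\eta L/\ell\qquad(x\in\mathbb R,\ L\ge\ell).
\end{equation}

List the groups as $Q_1,Q_2,\dots$, with $i$ non-decreasing. Let $\mathcal N_n$ be the set of integers whose prime factors all lie in $Q_0\cup\dots\cup Q_n$, and put
$$
w_n(k)=\sum_{u|k,\ u\in\mathcal N_n}h(u),\qquad\|{\bf g}\|_{(n)}^2=\sum_kg_k^2w_n(k).
$$
Let $\Gamma_n$ be the least constant such that $\|S^*b\|\le\Gamma_n\|{\bf g}\|_{(n)}$ for all $b,{\bf g}$ with $|b_{j,k}|\le a(j)\one_{\mathcal N_n}(j)g_k$. The Carleson--Hunt inequality gives $\Gamma_0\ll\sum_{j\in\mathcal N_0}a(j)\ll1$. We shall prove that
\begin{equation}\label{rec}
\Gamma_n\le\exp\big(\tfrac12\mu(Q_n)+O(\eta\log i)\big)\Gamma_{n-1}+O(i^C\eta^{1/2}),
\end{equation}
where from now on $i,\eta,\ell$ are the parameters of $Q_n$. There are $O(i)$ groups for each $i$, so both error terms are summable over $n$. Thus \eqref{rec} implies the proposition.

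\smallskip\noindent
{\it Step 2: the main term.} Let $b,{\bf g}$ be as in the definition of $\Gamma_n$. Write $j=j_0q$, where $j_0\in\mathcal N_{n-1}$ and $q$ is composed of primes of $Q_n$. For $p$ in a window $I\subset Q_n$ put
$$
\tau(p)=\min I,\qquad\beta(p)=\beta_I=\mu(I)+\eta^2,
$$
and extend $\tau$ and $\beta$ completely multiplicatively. The value $z=\tau(q)$ records how many prime factors $q$ has in each window. Hence
\begin{equation}\label{cell}
\beta(q)=\beta(\tau(q)),\qquad\sum_{\tau(v)=z}\mu(v)\le\beta(z),\qquad1\le\frac q{\tau(q)}\le e^{\ell\Omega(q)}.
\end{equation}
For each value $z$ of $\tau$ define
$$
b^{[z]}_{j_0,k'}=\sum_{qk=k',\ \tau(q)=z}b_{j_0q,k},\qquad g^{[z]}_{k'}=\sum_{qk=k',\ \tau(q)=z}a(q)g_k .
$$
Then $\|S^*b^{[z]}\|\le\Gamma_{n-1}\|{\bf g}^{[z]}\|_{(n-1)}$.

Note that $w_{n-1}(qk)=w_{n-1}(k)$. Apply Lemma \ref{schur} to the sequence $g_kw_{n-1}(k)^{1/2}$, with $a,\mu,h$ restricted to the integers composed of primes of $Q_n$, and with $\Theta=\one_{\tau(u)=\tau(v)}/\beta(tu)$. By \eqref{cell} this gives
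$$
\sum_z\frac{\|{\bf g}^{[z]}\|_{(n-1)}^2}{\beta(z)}\le\prod_{p\in Q_n}\Big(1-\frac{a(p)^2}{\beta(p)}\Big)^{-1}\|{\bf g}\|_{(n)}^2\le e^{O(\eta^2)}\|{\bf g}\|_{(n)}^2,
$$
because $\sum_{p\in Q_n}a(p)^2\ll\eta^4$. Since $\beta_I\le2\eta$ and there are $O(\eta^{-1}\log i)$ windows,
$$
\sum_z\beta(z)=\prod_I(1-\beta_I)^{-1}=\exp\big(\mu(Q_n)+O(\eta\log i)\big).
$$
The Cauchy--Schwarz inequality now yields
\begin{equation}\label{mainterm}
\sum_z\|S^*b^{[z]}\|\le\exp\big(\tfrac12\mu(Q_n)+O(\eta\log i)\big)\Gamma_{n-1}\|{\bf g}\|_{(n)}.
\end{equation}

\smallskip\noindent
{\it Step 3: a gain on short ranges.} Let $U$ be an interval whose endpoints have ratio $e^L$, where $L\ge\ell$. Let $b'$ be the restriction of $b$ to any set of pairs $(j,k)$ with $q>1$, $j\ge e^m$ and $k\in U$. We claim that
\begin{equation}\label{short}
\E(b')\ll i^Ce^{-2m/i}\,\eta\,\frac L\ell\,\|{\bf g}\one_U\|_{(n)}^2 .
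\end{equation}
Put $\tilde a(j)=a(j)j^{1/i}\one_{\mathcal N_n}(j)$ and $\tilde\mu(j)=\mu(j)j^{2/i}\one_{\mathcal N_n}(j)$, so that $|b'_{j,k}|\le e^{-m/i}\tilde a(j)g_k$. For $p<e^{i+1}$ we have $p^{2/i}\le\min(e^4,p^{\gamma/4})$. Hence $\sum_t\tilde a(t)^2\ll1$ and $\sum_v\tilde\mu(v)\ll i^C$.

Expand $\E(b')$ as a sum over $jk=j'l$, and apply Lemma \ref{schur} to $\tilde a$, $\tilde\mu$, $h\one_{\mathcal N_n}$ and ${\bf g}\one_U$. Both $j$ and $j'$ have a prime factor in $Q_n$, so there are two cases. In the first, $t$ has such a factor, and the sum of $\tilde a(t)^2$ over these $t$ is $O(\eta^4)$. In the second, each of $u,v$ has such a factor, and $|\log(u/v)|\le L$. For fixed $u$, write $v=pv'$ with $p\in Q_n$ and sum over $p$ first. By \eqref{spread}, the sum of $\tilde\mu(v)$ over these $v$ is $\ll i^C\eta L/\ell$. This proves \eqref{short}.

\smallskip\noindent
{\it Step 4: the error term.} Put $N_\nu=e^{\nu\ell}$, $\nu\in\mathbb Z$. The terms of $S_Nb$ with $q=1$ add up to $S_Nb^{[1]}$. The sum $\sum_{z>1}S_{zN_\nu}b^{[z]}$ consists exactly of the terms $b_{j,k}e(jkx)$ with $q>1$ and $k\le N_\nu\tau(q)/q$.

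Consider the pairs with $q>1$ and $e^m\le j<e^{m+1}$, where necessarily $m\ge i$. Let $b_+^{m,\nu}$ be the restriction of $b$ to those with $N_\nu<k\le N_{\nu+1}$, and $b_-^{m,\nu}$ its restriction to those with $N_\nu\tau(q)/q<k\le N_\nu$. For $N_\nu\le N<N_{\nu+1}$ we have
$$
S_Nb=S_Nb^{[1]}+\sum_{z>1}S_{zN_\nu}b^{[z]}+\sum_{m\ge i}\big(Sb_-^{m,\nu}+S_Nb_+^{m,\nu}\big).
$$
Therefore
$$
\|S^*b\|\le\sum_z\|S^*b^{[z]}\|+\sum_{m\ge i}\Big\{\Big(\sum_\nu\E(b_-^{m,\nu})\Big)^{1/2}+\Big(\sum_\nu\|S^*b_+^{m,\nu}\|^2\Big)^{1/2}\Big\}.
$$
Here $\Omega(q)\le m+1$, so by \eqref{cell} the array $b_-^{m,\nu}$ is supported in $N_{\nu-m-1}<k\le N_\nu$. Each $k$ lies in $m+1$ of these ranges, and we use \eqref{short} with $L=(m+1)\ell$. For $b_+^{m,\nu}$ we use Lemma \ref{crude} with $J=e^{m+1}$ and $\e=\gamma/4$, then \eqref{short} with $L=\ell$, and the bound $\sum_\nu|b_+^{m,\nu}|_2^2\ll e^{-\gamma m}\sum g_k^2$. The expression in braces is thus
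$$
\ll\big(i^Cme^{-m/i}\eta^{1/2}+e^{-\gamma m/4}\big)\|{\bf g}\|_{(n)}.
$$
Summing over $m\ge i$ and adding \eqref{mainterm}, we obtain \eqref{rec}.
\end{proof}

The last lemma turns a large GCD sum into almost everywhere divergence, while increasing the indices only polynomially.

\begin{lemma}\label{div}
There is an integer $B=B(s)$ with the following property. Let $W>0$. Suppose that for every $\e\in(0,1)$ there are an integer $D>1/\e$, a nonzero sequence ${\bf g}\ge0$ supported in $[1,D]$, and $R=D^B$ distinct primes $X_1,\dots,X_R>R$, such that
$$
\sum_kg_k^2W(X_rk)\le\e G({\bf g})\qquad(1\le r\le R).
$$
Then $W$ admits divergence.
\end{lemma}

\begin{proof}
Put $J=\lceil D^{2/(2s-1)}\rceil$, and choose $B$ so that $D^B\ge2JD^2$ for all $D\ge2$. Normalize ${\bf g}$ so that $F=\sum g_k\phi_k$ has norm $1$. Then $\sum g_k^2\le G({\bf g})\le2$ by \eqref{gram}. Write $F=F'+F''$, where $F'$ comes from the first $J$ terms of $\phi$. We have $\|F''\|\ll J^{1/2-s}\sum g_k\ll D^{-1/2}$.

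The polynomial $(F')^2$ has degree at most $2JD<X_r$. So the functions $F'(X_rx)^2$ are pairwise uncorrelated, and their variances are at most $\|F'\|_\infty^2\|F'\|^2\ll JD$. Chebyshev's inequality for $F'$ and Markov's inequality for $F''$ show that
\begin{equation}\label{sq}
\frac1R\sum_rF(X_rx)^2\ge\frac14
\end{equation}
outside a set of measure $O(1/D)$.

Carry out this construction for a sequence $\e_n\le2^{-n}$, chosen so that $D_n$ exceeds all the integers $X_rk$ used at earlier stages. At stage $n$ put $c_{X_rk}=\omega_{n,r}R^{-1/2}g_k$, with independent random signs $\omega_{n,r}$. Let all other coefficients vanish. Then $\sum c_k^2W(k)\le2\sum\e_n<\infty$.

Stage $n$ contributes a block of consecutive terms, with sum
$$
Y_n(x)=R^{-1/2}\sum_r\omega_{n,r}F(X_rx).
$$
Where \eqref{sq} holds, the Paley--Zygmund inequality gives $\mathbb P(|Y_n(x)|\ge1/4)\ge3/16$. By the Borel--Cantelli lemmas and Fubini's theorem, almost surely $Y_n(x)\not\to0$ for a.e.\ $x$. Integrating the same inequality in $x$ shows that $\mathbb P(\|Y_n\|\ge c)\ge c$ for some $c>0$ and all large $n$. So almost surely $\|Y_n\|\not\to0$ as well.
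\end{proof}

\section{\bf Proof of Theorem \ref{T1}}

a) By conjugation and approximation we may assume that $f=\sum_{1\le j\le J}\hat f(j)e(jx)$ with $|\hat f(j)|\le j^{-s}$, and that ${\bf c}$ is finitely supported. Our bounds will not depend on $J$. Let $b_{j,k_n}=\hat f(j)c_n$, all other entries being zero.

For $t\ge0$ let $U_t=\{n:2^t\le\log\log n<2^{t+1}\}$, and put
$$
\alpha_t^2=2^t\sum_{n\in U_t}|c_n|^2\s_{1-2s}(k_n),\qquad\Lambda_t=\exp(2^{t+1}),\qquad y_t=\Lambda_t^A.
$$
Here $A=A(s)\ge4/(2s-1)$ is so large that $\sum_{p>y_t}p^{-2s}\le\Lambda_t^{-12}$ for all $t$. Note that $\#U_t\le e^{\Lambda_t}$. We must show that $\|S^*b\|^2\ll\sum\alpha_t^2$.

\smallskip\noindent
{\it Large prime factors.} Let $b^t$ be the part of $b$ in which $n\in U_t$ and $j$ has a prime factor greater than $y_t$. We treat it by the method of Lewko and Radziwi\l\l\ \cite{LR}. Write $y=y_t$ and $\Lambda=\Lambda_t$. Let $\chi$ be completely multiplicative, with the $\chi(p)$ independent and uniformly distributed on the unit circle. Put
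$$
Z_1=\sum_{p|j\Rightarrow p\le y}\frac{\chi(j)}{j^s},\qquad Z_2=\sum_{\substack{1<j\le J\\p|j\Rightarrow p>y}}\frac{\chi(j)}{j^s},\qquad P=\sum_{n\in U_t}|c_n|\chi(k_n).
$$
Then $\E(b^t)\le\mathbb E|Z_1Z_2P|^2$. Lemma \ref{schur} and Mertens' theorem give $\mathbb E|Z_1P|^2\ll\alpha_t^2$.

Let $q=\lceil\Lambda\rceil$. The coefficient of $\chi(j)$ in $Z_2^q$ is at most $q^{\Omega(j)}j^{-s}$. It vanishes unless $\Omega(j)\ge q$ and all prime factors of $j$ exceed $y$. Since $\Lambda\ge e^2$, it follows that
$$
\Lambda^{4q}\,\mathbb E|Z_2|^{2q}\le\Lambda^{4q}\sum_{r\ge q}(q^2\Lambda^{-12})^r\le2(4\Lambda^{-6})^q\le2e^{-10\Lambda}.
$$
Now $|Z_2|^2\le\Lambda^{-4}+\Lambda^{4q}|Z_2|^{2q}$ and $|P|^2\le e^\Lambda\alpha_t^2$. Also $Z_1$ and $Z_2$ are independent, and $\mathbb E|Z_1|^2\le\zeta(2s)$. Hence $\E(b^t)\ll\Lambda_t^{-4}\alpha_t^2$. By \eqref{RM} we get $\|S^*b^t\|\ll\alpha_t/\Lambda_t$, so that $\sum_t\|S^*b^t\|\ll(\sum\alpha_t^2)^{1/2}$.

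\smallskip\noindent
{\it Small prime factors.} For $r\ge0$, let $b^{t,r}$ be the part of $b$ in which $n\in U_t$, no prime factor of $j$ exceeds $y_t$, and $2^r-1\le\log j<2^{r+1}-1$. We claim that
\begin{equation}\label{tr}
\|S^*b^{t,r}\|\ll2^{-|t-r|/2}\alpha_t .
\end{equation}
We apply Proposition \ref{main} with $\gamma=s-1/2$ and
$$
a(p)=p^{\delta-s},\qquad\mu(p)=p^{2\delta-1},\qquad h(p)=p^{1-2s}\qquad(p\le y),
$$
the three functions vanishing at primes $p>y$. If $0\le\delta\le\min((2s-1)/8,1/\log y)$, the hypotheses hold with an absolute $M$, and $\exp(\sum\mu(p))\ll\log y$ by Mertens' theorems.

For $r\le t$, take $y=\exp(2^{r+1})$ and $\delta=0$. This gives \eqref{tr} at once. For $r>t$, take $y=y_t$ and $\delta=1/\log y_t$. On the support of $b^{t,r}$ we have $j^{-s}\ll\exp(-2^{r-t}/(2A))\,j^{\delta-s}$, and \eqref{tr} follows again.

Finally fix $\nu\in\mathbb Z$, and consider the arrays $b^{t,t+\nu}$. As $t$ increases, both the range of $j$ and the range of $k$ move to the right. So the polynomials $Sb^{t,t+\nu}$ have disjoint spectra, placed in increasing order. By \eqref{glue}, the Carleson--Hunt inequality and \eqref{tr},
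$$
\Big\|S^*\Big(\sum_tb^{t,t+\nu}\Big)\Big\|\ll\Big(\sum_t\|S^*b^{t,t+\nu}\|^2\Big)^{1/2}\ll2^{-|\nu|/2}\Big(\sum_t\alpha_t^2\Big)^{1/2}.
$$
Summing over $\nu$ proves \eqref{max1}. Applying \eqref{max1} to the tails of the series gives both kinds of convergence.

\medskip
b) Choose $N$ large, with $\lambda(N)/\log\log N$ as small as we please. Let $y=\lfloor(\log N)^{1/3}\rfloor$, and take $D$ and ${\bf g}$ from Lemma \ref{example}. Then $2^y\le D\le4^{y^2}$. Let $X_1,\dots,X_R$ be the first $R=D^B$ primes exceeding $R$. They are at most $R^2$, so $X_rk\le D^{2B+1}\le N$ for $k\le D$. Hence
$$
\sum_kg_k^2\s_{1-2s}(X_rk)\lambda(X_rk)\le2\lambda(N)\sum_kg_k^2\s_{1-2s}(k)\ll\frac{\lambda(N)}{\log\log N}\,G({\bf g}),
$$
and Lemma \ref{div} applies. \qed

\section{\bf Proof of Theorem \ref{T2}}

It suffices to prove the last two assertions of the theorem. Write $\delta_p=w(p)-1$ and $\eta_p=\min(p^{-s},p^{-2s}/\delta_p)$.

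Suppose that $\sum\eta_p<\infty$. Put
$$
a(p)=p^{-s},\qquad h(p)=\max\Big(p^{-s},\frac{\delta_p}{1+\delta_p}\Big),\qquad\mu(p)=\frac{p^{-2s}}{h(p)}.
$$
Then $\mu(p)\le\min(p^{-s},\eta_p+p^{-2s})$, so $\sum\mu(p)<\infty$. For each $p$, either $h(p)=\mu(p)$ or $(1-h(p))^{-1}=w(p)$. Therefore
$$
\sum_{u|k}h(u)\le\prod_{p|k}(1-h(p))^{-1}\le w(k)\prod_p(1-\mu(p))^{-1}.
$$
The maximal inequality follows from Proposition \ref{main} with $\gamma=2s-1$ and $b_{j,k}=\hat f(j)c_k$, after the same reductions as in the previous section.

Suppose now that $\sum\eta_p=\infty$. Let ${\bf g}$ be the multiplicative function supported on the divisors of $D=\prod_{p\le y}p$, with $g_p=\min(1,p^{-s}/\delta_p)$. Then $g_p^2\delta_p\le g_pp^{-s}=\eta_p$, and so
$$
\frac{G({\bf g})}{\sum_kg_k^2w(k)}=\prod_{p\le y}\frac{1+g_p^2+2g_pp^{-s}}{1+g_p^2+g_p^2\delta_p}\ge\prod_{p\le y}\Big(1+\frac{\eta_p}3\Big)\longrightarrow\infty\qquad(y\to\infty).
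$$
Since $\sum p^{-2s}<\infty$, infinitely many primes $X$ satisfy $w(X)\le2$. If such a prime exceeds $D$, then $w(Xk)\le2w(k)$ for $k\le D$. Lemma \ref{div} shows that $w$ admits divergence. \qed

\section{\bf Proof of Theorem \ref{T3}}

We embed in the series the classical divergent rearrangement of the Haar system (see \cite{O}). To do so we use functions that are almost invariant under dilations, together with Gaussian averaging, in the spirit of Bourgain \cite{Bo1}.

It is enough to find, for every large $m$, a finitely supported real sequence ${\bf c}$, with support as far to the right as we wish, such that $G({\bf c})\le2m$ and
\begin{equation}\label{goal}
\max_{N<N'}\Big|\sum_{N<k\le N'}c_k\phi(kx)\Big|\ge m^{3/4}
\end{equation}
outside a set of measure $O(m^{-1/4})$. Indeed, $G^{1/2}$ satisfies the triangle inequality by \eqref{gram}. The theorem then follows by placing the sequences $m^{-3/4}{\bf c}$, for $m=16^\nu$, one after another.

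\smallskip\noindent
{\it Step 1: strongly correlated blocks.} We first find finitely supported sequences ${\bf g}^i\ge0$, $1\le i<2^m$, with disjoint supports in increasing order, and a unit vector $H\in L^2(\T)$, such that
\begin{equation}\label{corr}
G({\bf g}^i)=1,\qquad\langle F^i,H\rangle\ge c_0,\qquad\text{where }F^i=\sum_kg^i_k\phi_k .
\end{equation}
Here $c_0>0$ depends only on $s$.

Take ${\bf g}$ from Lemma \ref{example}, and let $L=\lceil\log_2y\rceil+1$. Any pair $k,l$ with $1/y\le k/l\le y$ lies in one of the ranges $[2^{\nu L},2^{(\nu+2)L})$, and each $k$ lies in at most two of them. By Lemma \ref{example} and \eqref{dyadic}, there is a range in which the nonzero dyadic blocks $E^i$ of $\sum g_k\phi_k$ satisfy
$$
\Big\|\sum_iE^i\Big\|^2\gg L\sum_i\|E^i\|^2>0.
$$
Let $H$ be the unit vector in the direction of $\sum E^i$, and let $\rho_i=\langle E^i,H\rangle/\|E^i\|\in[0,1]$. Since $\|\sum E^i\|=\sum\rho_i\|E^i\|$, the Cauchy--Schwarz inequality gives $\sum\rho_i^2\gg L$. There are at most $2L$ blocks, so $\rho_i\gg1$ for $\gg L$ of them. Taking $y$ large and normalizing these blocks, we obtain \eqref{corr}.

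\smallskip\noindent
{\it Step 2: a rearranged Haar system.} Label the nodes of a complete binary tree with $m$ levels by $1,\dots,2^m-1$, in such a way that each node is larger than all nodes of its left subtree and smaller than all nodes of its right subtree. Attach independent random signs $\xi_i$ to the nodes. Walk down from the root, turning right at $i$ if $\xi_i=1$ and left otherwise. Let $\psi_i=\xi_i$ if $i$ is visited, and $\psi_i=0$ if not. Then $\sum_i\psi_i^2=m$.

Every visited node with sign $+1$ is smaller than every visited node with sign $-1$. So for each choice of signs there is an interval $U$ on which the nonzero $\psi_i$ are all equal and number at least $m/2$. By \eqref{corr}, $\|\sum_{i\in U}\psi_iF^i\|\ge c_0m/2$.

For ${\bf x}\in\T^R$ put $\Phi^i({\bf x})=R^{-1/2}\sum_{r\le R}F^i(x_r)$. Apply the central limit theorem for each of the finitely many choices of signs. We can then fix $R$ so that
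\begin{equation}\label{large}
\max_U\Big|\sum_{i\in U}\psi_i\Phi^i({\bf x})\Big|>3m^{3/4}
\end{equation}
with probability $1-O(m^{-1/4})$, the maximum being over intervals.

\smallskip\noindent
{\it Step 3: almost invariant signs.} For any $J$ and $\e>0$, some torus carries an even function $\xi$, with values $\pm1$ and mean zero, such that $\|\xi(j\,\cdot)-\xi\|<\e$ for all $j\le J$. To see this, let $Z(x)=\sum_u\cos2\pi ux$, where $u$ runs over the divisors of $(J!)^V$. For $j\le J$, the correlation coefficient of $Z(x)$ and $Z(jx)$ tends to $1$ as $V\to\infty$. By the two-dimensional central limit theorem, the function
$$
\xi=\operatorname{sign}\sum_{\nu\le V'}\big(Z(x_\nu)-Z(x'_\nu)\big)
$$
on $\T^{2V'}$ has the required properties if first $V$ and then $V'$ is large. Its mean vanishes by antisymmetry.

Realize the signs as $\xi_i=\xi(z_i)$, with a separate variable $z_i$ for each node, and put ${\bf z}=(z_i)$. Then $\psi_i({\bf z})$ is the product of $\xi(z_i)$ and of factors $(1\pm\xi(z_{i'}))/2$, one for each ancestor $i'$ of $i$. Its Fourier coefficients $\hat\psi_i(\kappa)$ are real. If $\hat\psi_i(\kappa)\ne0$, then $\kappa_i\neq0$, and all other nonzero components of $\kappa$ belong to ancestors of $i$. In particular, frequencies of different $\psi_i$ are never proportional.

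Let $\psi_i'$ be the Fourier sum of $\psi_i$ over a large cube $\mathcal Q$ centred at the origin. Let ${\bf e}_1,\dots,{\bf e}_R$ be the standard basis of $\mathbb Z^R$. Let $\mathcal K_i$ be the set of vectors ${\bf k}=(k{\bf e}_r,\kappa)$ with $g_k^i>0$, $r\le R$ and $\kappa\in\mathcal Q$, and give such a vector the coefficient $c_{\bf k}=R^{-1/2}g^i_k\hat\psi_i(\kappa)$. Then
$$
\Psi^i({\bf x},{\bf z}):=\sum_{{\bf k}\in\mathcal K_i}c_{\bf k}\,\phi\big({\bf k}\cdot({\bf x},{\bf z})\big)=R^{-1/2}\sum_{r,k}g_k^i\sum_j\frac{\sin2\pi jkx_r}{j^s}\,\psi_i'(j{\bf z}).
$$
By orthogonality in $x_r$,
$$
\|\Psi^i-\psi_i\Phi^i\|\le R^{1/2}\sum_kg_k^i\Big(\sum_jj^{-2s}\|\psi_i'(j\,\cdot)-\psi_i\|^2\Big)^{1/2}.
$$
The norms on the right are at most $2$ for all $j$, and at most $m\e+\|\psi_i'-\psi_i\|$ for $j\le J$. So the right side is as small as we please for suitable $J$, $\e$ and $\mathcal Q$. By \eqref{large}, we may fix these so that
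\begin{equation}\label{large2}
\max_U\Big|\sum_{i\in U}\Psi^i\Big|>2m^{3/4}
\end{equation}
outside a set of measure $O(m^{-1/4})$.

\smallskip\noindent
{\it Step 4: return to the circle.} Let $d$ be the dimension of the torus of the variables $({\bf x},{\bf z})$. For an integer $n$ put
$$
{\bf X}=(n^{d+1}+n,\ \dots,\ n^{d+1}+n^R,\ n^{R+1},\ \dots,\ n^d).
$$
For each fixed nonzero ${\bf v}\in\mathbb Z^d$ we have ${\bf v}\cdot{\bf X}\ne0$ once $n$ is large. Also ${\bf k}\cdot{\bf X}\sim kn^{d+1}$. So for large $n$ the integers ${\bf k}\cdot{\bf X}$ are distinct and arbitrarily large, and those coming from $\mathcal K_i$ precede those coming from $\mathcal K_{i+1}$. Define ${\bf c}$ by $c_{{\bf k}\cdot{\bf X}}=c_{\bf k}$, all other terms being zero.

As $n\to\infty$, the distribution of $x{\bf X}$ tends weakly to Haar measure on $\T^d$. Replacing $\phi$ by a long partial sum changes $\Psi^i(x{\bf X})$ little in $L^2$, uniformly in $n$. Hence the joint distribution of the functions $\Psi^i(x{\bf X})$ tends to that of the $\Psi^i$. These functions are consecutive blocks of $\sum c_k\phi_k$, so \eqref{large2} gives \eqref{goal} for large $n$.

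It remains to bound $G({\bf c})$. We have $K({\bf k}\cdot{\bf X},{\bf l}\cdot{\bf X})=(uv)^{-s}$, where $u/v$ is the ratio of the two integers in lowest terms. If ${\bf k}$ and ${\bf l}$ are not proportional, each fixed ratio is excluded for large $n$, so this quantity tends to $0$. If they are proportional and $c_{\bf k}c_{\bf l}\neq0$, they have the same $r$ and the same $i$, and the quantity equals $K(k,l)$. Put $\hat\psi_i=0$ off the integer lattice. By the Cauchy--Schwarz inequality,
\begin{align*}
\lim_{n\to\infty}G({\bf c})&\le\sum_i\sum_{k,l}g_k^ig_l^iK(k,l)\sum_\kappa|\hat\psi_i(\kappa)\hat\psi_i(l\kappa/k)|\\
&\le\sum_iG({\bf g}^i)\|\psi_i\|^2=m .
\end{align*}
So $G({\bf c})\le2m$ for large $n$, as required. \qed

\end{document}
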